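\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\bp{\mathbf{p}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Rigidity sequences with multiple recurrence\\ and dense distal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an increasing sequence of integers every translate of which is both a rigidity sequence for a weakly mixing system and a set of polynomial multiple recurrence. We also determine which transformations have a rigidity sequence with dense orbits in all minimal nilsystems: it is necessary and sufficient that no nontrivial circle rotation be rigid along all their rigidity sequences.

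Under this condition, which holds generically, the nilsystems may be replaced by any one distal system. We show that they cannot be replaced by all distal systems at once, and that the condition is not sufficient for recurrence.
\end{abstract}

\section{Introduction}

Throughout, $\T=\R/\Z$, $\|\theta\|$ is the distance from $\theta\in\T$ to $0$, $e(\theta)=e^{2\pi i\theta}$ and $\N=\{1,2,\dots\}$. A \emph{system} is an invertible measure preserving transformation $T$ of a standard probability space $(X,\mu)$. Weakly mixing systems are understood to be nontrivial. An increasing sequence of integers $(m_n)$ is a \emph{rigidity sequence} for $T$ if $\mu(T^{m_n}A\triangle A)\to0$ for all measurable $A$.

For commuting systems $T_1,\dots,T_l$ on $(X,\mu)$ and $v\in\Z^l$, write $T^v=T_1^{v_1}\cdots T_l^{v_l}$. A \emph{pattern} is a tuple $\bp=(p_1,\dots,p_k)$ of elements of $\Z[t]^l$ with $p_i(0)=0$. If $\mu(A)>0$, we call
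\[
V(\bp,T,A)=\bigl\{n\in\Z:\ \mu\bigl(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_k(n)}A\bigr)>0\bigr\}
\]
a \emph{return set}. A set $E\subset\Z$ is a \emph{set of polynomial multiple recurrence} if $E\setminus\{0\}$ meets every return set. If this is required only for $l=1$ and $\bp=(t,2t,\dots,kt)$, we speak of \emph{$k$-recurrence}, and of \emph{recurrence} when $k=1$.

Finally, $(m_n)$ is \emph{dense for} a homeomorphism $R$ of a compact metric space $Y$ if, for every $y\in Y$, each point of the orbit closure of $y$ is the limit of a subsequence of $(R^{m_n}y)$.

Our results are the three theorems below.

\begin{theorem}\label{rec}
\begin{enumerate}
\item[(i)] Let $S\subset\N$ be a set all of whose translates are sets of polynomial multiple recurrence, for example $S=\N$. Then $S$ contains an increasing sequence $(m_n)$ such that, for every $q\in\Z$, $(m_n+q)$ is a rigidity sequence for a weakly mixing system and $\{m_n+q:n\in\N\}$ is a set of polynomial multiple recurrence. The same holds with $k$-recurrence in both the hypothesis and the conclusion.
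\item[(ii)] A generic system on $[0,1]$, for the weak topology, has a rigidity sequence all of whose translates are sets of polynomial multiple recurrence.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{char}
For any system $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] For each $\theta\in\T\setminus\{0\}$, $T$ has a rigidity sequence $(m_n)$ with $m_n\theta\not\to0$.
\item[(b)] $T$ has a rigidity sequence which is dense for every nilsystem.
\item[(c)] For each distal homeomorphism $R$ of a compact metric space, $T$ has a rigidity sequence which is dense for $R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $(m_n)\subset\N$ be a rigidity sequence for a weakly mixing system and let $\alpha$ be irrational. There is a continuous $\varphi:\T\to\T$ such that the distal map $R(x,y)=(x+\alpha,y+\varphi(x))$ is minimal on $\T^2$, while $\{R^{m_n}(0,0):n\in\N\}$ is not dense.
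\item[(ii)] There is a weakly mixing system which satisfies (a)--(c), but has no rigidity sequence $(m_n)$ for which $\{m_n+1:n\in\N\}$ is a set of recurrence.
\end{enumerate}
\end{theorem}

Answering a question from \cite{BJLR}, Fayad and Kanigowski \cite{FK} found a rigidity sequence for a weakly mixing system such that $(m_n\theta)$ is dense in $\T$ for every irrational $\theta$. Griesmer \cite{Gr1} strengthened this to a sequence all of whose translates are sets of recurrence and rigidity sequences for weakly mixing systems. Such a sequence is dense for all rotations of compact groups. See \cite{BGM} for another construction with this last property, and \cite{Ack} for other acting groups. The strongest earlier result known to us is \cite{Gr2}, which in $\Z$ is the case $k=1$ of Theorem \ref{rec}(i). In a different direction, \cite{KSZ} gives the generic $T$ rigidity sequences along which almost every orbit is dense in the models of $T$ itself.

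The step beyond $k=1$ is not formal. For irrational $\theta$, all translates of $\{n:\|n^2\theta\|>1/4\}$ are sets of recurrence, by Weyl's theorem and the spectral theorem, but this set is not a set of $2$-recurrence \cite{FLW}. By \cite{Gr2} it contains a sequence with all the properties obtained in \cite{Gr1}, and along that sequence $m_n^2\theta$ is not dense.

The systems in Theorem \ref{rec}(ii) satisfy (a), by Lemma \ref{ret}(2) below. Merging two rigidity sequences, we see that a generic $T$ has a single one with the properties of both Theorem \ref{rec}(ii) and Theorem \ref{char}(b). In particular $P(m_n)$ is then dense modulo $1$ for every real polynomial $P$ with an irrational nonconstant coefficient.

Theorem \ref{sharp} disproves the two natural strengthenings of Theorem \ref{char}: the quantifiers in (c) cannot be exchanged, and (a) does not give recurrence. Nor can Theorem \ref{rec} be extended to strong recurrence, as observed in \cite{Gr1}: if $(m_n)$ is a rigidity sequence for $T$ and $A\cap TA=\emptyset$, then $\mu(A\cap T^{m_n+1}A)\to0$. One question remains open. If $T$ has a rigidity sequence all of whose translates are sets of recurrence, we do not know whether it has one all of whose translates are sets of $2$-recurrence.

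The proof of Theorem \ref{rec} keeps the scheme of \cite{Gr1,Gr2}, in which finite pieces of Kronecker-type sets are glued together, and uses Baire category as in \cite{BGM}. The new ingredient is Proposition \ref{key}. It replaces the concentration of measure used in \cite{Gr1,Gr2} by an increment argument along IP sets, which applies to multiple recurrence. Theorem \ref{char} rests on the Ellis group. Theorem \ref{sharp}(ii) carries out, at the level of spectral measures, a construction in the style of K\v r\'\i\v z \cite{Kr} and Griesmer \cite{Gr3}, with the Hamming balls of Katznelson \cite{Ka}.

\section{Proof of Theorem \ref{rec}}

We start with two standard tools. For a probability measure $\sigma$ on $\T$, put $\hat\sigma(n)=\int e(n\theta)\,d\sigma$. If $\sigma$ is continuous, the Gaussian system associated with its symmetrization is weakly mixing. Its rigidity sequences are exactly those with $\re\hat\sigma(m_n)\to1$, or equivalently $\int\|m_n\theta\|\,d\sigma\to0$ (see \cite{CFS,BJLR}).

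Next, fix a dense sequence $(A_i)$ in the measure algebra of $(X,\mu)$ and put
\[
\rho_T(n)=\sum_{i\ge1}2^{-i}\mu(T^nA_i\triangle A_i),\qquad U_j(T)=\{n>j:\rho_T(n)<1/j\}.
\]
The function $\rho_T$ is subadditive, and $(m_n)$ is a rigidity sequence if and only if $\rho_T(m_n)\to0$. So if $F_j\subset U_j(T)$ are finite and nonempty, the increasing enumeration of $\bigcup_jF_j$ is a rigidity sequence for $T$.

\begin{definition}
A set $W\subset\Z$ is \emph{IP$^*$} if for every sequence $h_1,h_2,\dots$ in $\N$ there is a finite nonempty $I\subset\N$ with $h_I:=\sum_{i\in I}h_i\in W$. A set $V\subset\Z$ is \emph{IP-open} if $V-n$ is IP$^*$ for every $n\in V$.
\end{definition}

Let $\lambda$ be Lebesgue measure on $[0,1]$. Let $\cL$ be the Polish group of measurable maps $f:[0,1]\to\T$, modulo null sets, with the metric given by $\|f\|_1=\int\|f\|\,d\lambda$. Call $\alpha\in\cL$ a \emph{generator} if $\{n\alpha:n\in\N\}$ is dense in $\cL$.

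The generators form a dense $G_\delta$ set (compare \cite{Gl1}). Indeed, for given $f$ and $\eps$, the set of $\alpha$ with $\|n\alpha-f\|_1<\eps$ for some $n\in\N$ is open. It is dense because the equation $n\alpha=f$ has a solution within $1/(2n)$ of any given element of $\cL$.

\begin{proposition}\label{key}
If $\alpha$ is a generator and $V$ is nonempty and IP-open, then $\{n\alpha:n\in V\}$ is dense in $\cL$.
\end{proposition}

\begin{proof}
Fix $f\in\cL$ and $0<\eps<1/2$. Put
\[
E_n=\{x:\|n\alpha(x)-f(x)\|<\eps\},\qquad s=\sup_{n\in V}\lambda(E_n).
\]
It suffices to show that $s=1$, since then $\|n\alpha-f\|_1<2\eps$ for some $n\in V$.

Take $n\in V$ and $\eta>0$, and let $w=n\alpha-f$. Up to a null set, split the complement of $E_n$ into finitely many sets $J$ of positive measure, on each of which $w$ stays within $\eps/4$ of a constant $c_J$. Choose $g_1,g_2,\dots\in\cL$ which vanish on $E_n$ and which, on each $J$ with normalized measure, are independent and uniformly distributed in $\T$.

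For every finite nonempty $I$, the sum $g_I=\sum_{i\in I}g_i$ vanishes on $E_n$ and is uniformly distributed on each $J$. Hence $\|c_J+g_I\|<\eps/4$, and so $\|w+g_I\|<\eps/2$, on a proportion $\eps/2$ of $J$. Choose $0<r<\eps/2$ with $\lambda\{\|w\|<\eps-r\}>\lambda(E_n)-\eta$. Then, for every such $I$,
\begin{equation}\label{gain}
\lambda\{\|w+g_I\|<\eps-r\}\ \ge\ \lambda(E_n)-\eta+\frac\eps2\bigl(1-\lambda(E_n)\bigr).
\end{equation}

Now choose $h_i\in\N$ with $\|h_i\alpha-g_i\|_1<2^{-i}r\eta$. As $V-n$ is IP$^*$, we have $n+h_I\in V$ for some $I$. By Markov's inequality, $\|h_I\alpha-g_I\|<r$ outside a set of measure at most $\eta$. Together with \eqref{gain} this gives
\[
s\ \ge\ \lambda(E_{n+h_I})\ \ge\ \lambda(E_n)+\frac\eps2\bigl(1-\lambda(E_n)\bigr)-2\eta .
\]
Letting $\eta\to0$ and $\lambda(E_n)\to s$, we get $s\ge s+\frac\eps2(1-s)$. Thus $s=1$.
\end{proof}

For the rest of this section we fix one of the notions in Theorem \ref{rec}, polynomial multiple recurrence or $k$-recurrence. We call the sets which have this property \emph{recurrent}, and consider only the return sets that occur in its definition.

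We use the IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon \cite{BM}, which states that \emph{every return set is IP$^*$}. In particular, all translates of $\N$ are recurrent. Recall that the Bohr topology on $\Z$ is the weakest one making all maps $n\mapsto n\theta\in\T$ continuous. For $k=1$, part (2) of the next lemma is essentially in \cite{Gr2}.

\begin{lemma}\label{ret}
Let $V$ be a translate of a return set.
\begin{enumerate}
\item[(1)] $V$ is nonempty and IP-open.
\item[(2)] If all translates of $S\subset\N$ are recurrent and $B$ is a Bohr open set meeting $V$, then $S\cap V\cap B$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Every return set contains $0$. Given $n\in V(\bp,T,A)$, put
\[
A'=A\cap\bigcap_iT^{-p_i(n)}A,\qquad p_i'(t)=p_i(n+t)-p_i(n).
\]
Then $\mu(A')>0$ and $V(\bp',T,A')\subset V(\bp,T,A)-n$. In the case of $k$-recurrence, $\bp'=\bp$. Therefore $V-n$ contains a return set for each $n\in V$, which proves (1).

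For (2), take $n\in V\cap B$ and a return set $V(\bp',T,A')\subset V-n$. The set $B-n$ contains $\{h:\|h\theta_i\|<\eps,\ i\le d\}$ for some $\theta_1,\dots,\theta_d$ and $0<\eps<1/2$. Given $Q\in\N$, let $R$ be the rotation of $\T^d\times\Z/Q\Z$ by $(\theta_1,\dots,\theta_d,1)$, and let $C=(0,\eps)^d\times\{0\}$. If $C\cap R^{-h}C\ne\emptyset$, then $h\in(B-n)\cap Q\Z$.

It follows that $(V-n)\cap(B-n)\cap Q\Z$ contains a return set of $A'\times C$. For $k$-recurrence, use $T\times R$. In the polynomial case, use the transformations $T_1\times\mathrm{id},\dots,T_l\times\mathrm{id},\mathrm{id}\times R$ and the pattern consisting of the $(p_i',0)$ and $(0,\dots,0,t)$. This return set contains a nonzero $h\in S-n$. Then $n+h\in S\cap V\cap B$ and $|h|\ge Q$, where $Q$ was arbitrary.
\end{proof}

We say that a set \emph{hits} a family of sets if it meets each of its members.

\begin{lemma}\label{comp}
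The family of translates of return sets is an increasing union of families $\cV_j$ such that every set which hits $\cV_j$ has a finite subset which hits $\cV_j$.
\end{lemma}

\begin{proof}
Coding points by $x\mapsto(1_A(T^vx))_{v\in\Z^l}$ shows that every return set is the return set $V(\bp,\nu)$ of the cylinder $C=\{\omega:\omega_0=1\}$ for some shift invariant probability measure $\nu$ on $\{0,1\}^{\Z^l}$. Enumerate the triples $(\bp,r,q)$, where $\bp$ is a pattern, $r\in\N$ and $q\in\Z$. Let $\cV_j$ consist of the sets $V(\bp,\nu)+q$ with $(\bp,r,q)$ among the first $j$ triples and $\nu(C)\ge1/r$. For each triple these measures $\nu$ form a weak$^*$ compact set, and for each $n$ the condition $n\in V(\bp,\nu)+q$ is open in $\nu$. The claim follows by taking finite subcovers.
\end{proof}

Note that if $F_j\subset(j,\infty)$ hits $\cV_j$ for each $j$, then $\bigcup_jF_j$ meets every translate of a return set in an infinite set. All translates of $\bigcup_jF_j$ are then recurrent.

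\begin{proof}[Proof of Theorem \ref{rec}]
(i) Partition $[0,1]$ into sets $I_q$, $q\in\Z$, of positive measure. For $\alpha\in\cL$, let $f_\alpha$ be equal to $-q\alpha$ on $I_q$. The map $\alpha\mapsto f_\alpha$ is continuous, because the topology of $\cL$ is that of convergence in measure. Put
\begin{align*}
B_j(\alpha)&=\{n\in\Z:\|n\alpha-f_\alpha\|_1<1/j\},\\
\mathcal O_j&=\{\alpha\in\cL: S\cap B_j(\alpha)\cap(j,\infty)\text{ hits }\cV_j\}.
\end{align*}
By Lemma \ref{comp}, $\mathcal O_j$ is open.

To see that it is dense, let $\alpha$ be a generator. By Proposition \ref{key} and Lemma \ref{ret}(1), $B_j(\alpha)$ hits $\cV_j$, and so does a finite subset $F$ of it. Let $\beta\in\cL$ take only finitely many values $\theta_1,\dots,\theta_d$ and be so close to $\alpha$ that $F\subset B_j(\beta)$. The quantity $\|n\beta-f_\beta\|_1$ is a continuous function of $(n\theta_1,\dots,n\theta_d)$, so $B_j(\beta)$ is Bohr open. It hits $\cV_j$, and Lemma \ref{ret}(2) gives $\beta\in\mathcal O_j$. As the generators are dense, so is $\mathcal O_j$.

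By Baire's theorem there is a generator $\alpha\in\bigcap_j\mathcal O_j$. Choose finite sets $F_j\subset S\cap B_j(\alpha)\cap(j,\infty)$ hitting $\cV_j$, and let $(m_n)$ enumerate their union in increasing order. All translates of $\{m_n\}$ are recurrent, and $\|m_n\alpha-f_\alpha\|_1\to0$. If $\sigma_q$ is the normalized distribution of $\alpha$ on $I_q$, then
\[
\int_\T\|(m_n+q)\theta\|\,d\sigma_q(\theta)\longrightarrow0 .
\]
A generator cannot be constant on a set of positive measure, so $\sigma_q$ is continuous. Its Gaussian system is weakly mixing and rigid along $(m_n+q)$.

(ii) Let $\mathcal G_j$ be the set of systems $T$ on $[0,1]$ for which $U_j(T)$ hits $\cV_j$. It is open, by Lemma \ref{comp} and the continuity of $T\mapsto\rho_T(n)$. By the same lemma, $\bigcap_j\mathcal G_j$ consists exactly of the systems having a rigidity sequence that meets every translate of a return set in an infinite set. This $G_\delta$ set is thus invariant under conjugation. By the proof of (i) it contains a weakly mixing, hence aperiodic, system. The conjugates of an aperiodic system are dense \cite{Ha}, so $\bigcap_j\mathcal G_j$ is dense.
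\end{proof}

\section{Proof of Theorem \ref{char}}

A homeomorphism $R$ of a compact metric space $(Y,d)$ is \emph{distal} if $\inf_nd(R^ny,R^ny')>0$ whenever $y\neq y'$. All its orbit closures are then minimal. We need the following fact, due to Parry \cite{Pa} and Zimmer \cite{Zi} (see also \cite[Chapter 10]{Gl2}): \emph{if $\nu$ is an ergodic invariant probability measure for a distal $R$, then every nontrivial measurable factor of $(Y,\nu,R)$ has a nonconstant eigenfunction}.

\begin{proposition}\label{distal}
Suppose that $T$ satisfies (a) and that $R$ is distal. For all $j\in\N$ and $y\in Y$, the set $\{R^ny:n\in U_j(T)\}$ is dense in the orbit closure of $y$.
\end{proposition}

\begin{proof}
We may assume that $R$ is minimal. The sets $U_j=U_j(T)$ decrease, and they are nonempty because $T$ has a rigidity sequence. Subadditivity of $\rho_T$ gives
\begin{equation}\label{add}
n\in U_j\ \Longrightarrow\ n+U_i\subset U_j\ \text{ for all large } i .
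\end{equation}
Let $H_j$ be the closure of $\{R^n:n\in U_j\}$ in $Y^Y$, and let $H=\bigcap_jH_j$. This set is compact and nonempty. It is enough to prove that $Hy=Y$ for all $y$.

We first show that $H$ is a group. If $v\in H$ and $n\in U_j$, then $R^nv\in H_j$ by \eqref{add} and the continuity of $R^n$. Since $u\mapsto uv$ is continuous, $H_jv\subset H_j$. Hence $H$ is a semigroup. By the Ellis--Numakura lemma, each nonempty compact subsemigroup of $H$ contains an idempotent $u$. The points $y$ and $uy$ have the same image under $u$, so distality forces $u=\mathrm{id}$. Applying this to $H$ and to the semigroups $Hv$, we see that $H$ contains the identity and a left inverse of each of its elements. So it is a group.

Fix $z\in Y$ and define
\[
D_j(y)=\inf_{n\in U_j}d(R^ny,z),\qquad D(y)=\sup_jD_j(y).
\]
These functions are bounded and Borel, and by compactness $D(y)=d(Hy,z)\le d(y,z)$. By \eqref{add}, $D(R^ny)\ge D_j(y)$ for $n\in U_j$. So for every rigidity sequence $(m_n)$ of $T$,
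\[
\liminf_{n\to\infty}D(R^{m_n}y)\ge D(y)\qquad\text{for all }y\in Y.
\]
Let $\nu$ be an ergodic invariant probability measure for $R$. The positive part of $D-D\circ R^{m_n}$ tends to $0$ in $L^1(\nu)$ by dominated convergence, and $\int(D-D\circ R^{m_n})\,d\nu=0$. Therefore $D\circ R^{m_n}\to D$ in $L^1(\nu)$.

The measurable sets $B$ such that $\nu(R^{m_n}B\triangle B)\to0$ along every rigidity sequence of $T$ form an $R$-invariant $\sigma$-algebra $\mathcal A$. By what we have just shown, $\mathcal A$ contains $\{D<t\}$ whenever $\nu\{D=t\}=0$, so $D$ is $\mathcal A$-measurable. If $e(\theta)$ is an eigenvalue of the factor $\mathcal A$, then $m_n\theta\to0$ along every rigidity sequence of $T$, and (a) gives $\theta=0$. By ergodicity, $\mathcal A$ has no nonconstant eigenfunction, so it is trivial.

Thus $D$ is almost everywhere constant. Since $\nu$ has full support and $D\le d(\cdot,z)$, the constant is $0$. In other words, $z\in Hy$ for almost every $y$. Letting $z$ run over a countable dense set, we find $y_0$ with $Hy_0=Y$. As $H$ is a group, $Hy=Y$ for every $y$.
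\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
(a)$\Rightarrow$(c). By Proposition \ref{distal}, for each $j\in\N$ and $q\in\Z$ the open sets
\[
\{y:d(R^ny,R^qy)<1/j\},\qquad n\in U_j(T),
\]
cover $Y$. Choose a finite $F_j\subset U_j(T)$ which gives a subcover for every $|q|\le j$. The increasing enumeration $(m_n)$ of $\bigcup_jF_j$ is a rigidity sequence for $T$. For all $y$ and $q$, the point $R^qy$ is the limit of a subsequence of $(R^{m_n}y)$. The set of such limits is closed, so $(m_n)$ is dense for $R$.

(c)$\Rightarrow$(b). A nilsystem is a translation on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. Every nilsystem is distal, and is isomorphic to a subsystem of a nilsystem with $G$ connected and simply connected (see \cite{Le}, in particular \S1.11). Such a pair $(G,\Gamma)$ is determined by the finitely generated nilpotent group $\Gamma$ \cite{Ma}, so there are countably many of them up to isomorphism.

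Cover each such $G$ by countably many compact sets $K$. The maps $(g,y)\mapsto(g,gy)$ on $K\times G/\Gamma$ are distal, hence so is the product $R$ of all of them. A sequence which is dense for $R$ is dense for every subsystem of a factor of $R$, and therefore for every nilsystem.

(b)$\Rightarrow$(a). The rotation by $\theta$ is a nilsystem, so a subsequence of $(m_n\theta)$ tends to $\theta$.
\end{proof}

\begin{remark}
The same product argument and the Arzel\`a--Ascoli theorem show that, under (a), one rigidity sequence is dense for all maps $(x,y)\mapsto(x+\alpha,y+\varphi(x))$ with $\alpha\in\T$ and $\varphi$ H\"older. By Theorem \ref{sharp}(i), this fails when $\varphi$ ranges over all continuous maps.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

For part (i) we prescribe the values of a cocycle along a sparse sequence. Skew products adapted to sparse sets also appear in \cite[Section 11]{KLR}, and \cite[Question 8.4]{KLMPR} asks for an interpolation property of this kind.

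\begin{lemma}\label{interp}
Let $(m_n)\subset\N$ be increasing with $m_{n+1}-m_n\to\infty$. Let $\alpha$ be irrational and let $y_1,y_2,\dots\in\T$. There is a continuous $\varphi:\T\to\R$ such that $\sum_{0\le j<m_n}\varphi(j\alpha)=y_n$ modulo $1$ for all $n$.
\end{lemma}

\begin{proof}
Put $m_0=0$ and $y_0=0$. Choose $0=n_0<n_1<\cdots$ with $m_n-m_{n-1}\ge2^k$ for all $n>n_k$. We define continuous functions $\varphi_k:\T\to[0,2^{-k}]$ by induction on $k\ge0$.

Set $\varphi_k(j\alpha)=0$ for $0\le j<m_{n_k}$. For $n_k<n\le n_{k+1}$, give $\varphi_k$ a constant value in $[0,2^{-k}]$ at the points $j\alpha$ with $m_{n-1}\le j<m_n$, in such a way that
\[
\sum_{m_{n-1}\le j<m_n}(\varphi_0+\dots+\varphi_k)(j\alpha)=y_n-y_{n-1}\pmod 1 .
\]
This is possible because the sum has at least $2^k$ terms. We have prescribed values at finitely many distinct points, so $\varphi_k$ extends continuously to $\T$. The series $\varphi=\sum_k\varphi_k$ converges uniformly, and its later terms vanish at the points already treated.
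\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
If $(m_n)$ is a rigidity sequence for $T$ and $m_{n+1}-m_n=q$ infinitely often, then $T^q$ is the identity. So weak mixing implies $m_{n+1}-m_n\to\infty$.

If $(m_n\alpha)$ is not dense in $\T$, take $\varphi(x)=x$, for which $R$ is minimal. Otherwise, choose $y_n\in[0,1/2]$ so that the points $(m_n\alpha,y_n)$ are dense in $\T\times[0,1/2]$, and take $\varphi$ from Lemma \ref{interp}. Then the points $R^{m_n}(0,0)=(m_n\alpha,y_n)$ are not dense in $\T^2$. The orbit closure $Y$ of $(0,0)$ is minimal, since $R$ is distal, and it contains $\T\times[0,1/2]$. Each vertical translate of $Y$ is a minimal set which meets $Y$, and so equals $Y$. Hence $Y=\T^2$.
\end{proof}

For part (ii) we obtain the spectral measure as a weak limit of finitely supported ones. Write $C_p=\frac1p\Z/\Z\subset\T$.

\begin{definition}
A probability measure $\sigma$ on $\T$ is \emph{good} if, for some $p\ge2$, it is carried by $C_p$ and there is $A\subset C_p$ with $|A|>p/3$ such that
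\[
A\cap\Bigl(A+\frac{n+1}p\Bigr)=\emptyset\qquad\text{whenever }\re\hat\sigma(n)\ge\frac12 .
\]
For $0<\eta<1$, let $\cW_\eta$ be the set of probability measures $\sigma$ such that, for each $\theta$ with $\|\theta\|\ge\eta$, there is $n\in\Z$ with $\re\hat\sigma(n)>1-\eta$ and $\|n\theta\|>1/4$.
\end{definition}

The Dirac mass at $1/2$ is good, with $p=2$ and $A=\{0\}$. The set $\cW_\eta$ is weakly open, because by compactness finitely many $n$ serve all $\theta$.

\begin{lemma}\label{step}
For each $\eta\in(0,1)$, every good measure is a weak limit of good measures in $\cW_\eta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be good, with $p$ and $A$ as in the definition. Put $P(t)=\sum_{a=0}^{p-1}\sigma(\{a/p\})e(at)$, so that $P(n/p)=\hat\sigma(n)$. For integers $N,L\ge1$, put $M=\lfloor\eta N/8\rfloor$ and define on $\T^N$
\[
\Psi(z)=\Bigl(\frac1N\sum_{i=1}^NP(z_i)\Bigr)\Bigl|\frac1N\sum_{i=1}^Ne(z_i)\Bigr|^{2M},\qquad
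\Phi(z)=\Psi(z)\prod_{i=1}^N\cos^{2L}(\pi pz_i).
\]
Then $\Phi=\Psi$ on $C_p^N$. Moreover $\Phi(z)=\sum_hc_he(h\cdot z)$ is a trigonometric polynomial with $c_h\ge0$ and $\sum_hc_h=1$. For $\alpha\in\T^N$, the probability measure $\sigma_\alpha=\sum_hc_h\delta_{h\cdot\alpha}$ depends continuously on $\alpha$ and satisfies $\hat\sigma_\alpha(n)=\Phi(n\alpha)$. At $\alpha^0=(1/p,\dots,1/p)$ we have $\sigma_{\alpha^0}=\sigma$. We use the maximum norm on $\T^N$.

\smallskip\noindent\emph{Step 1. For large $N$ the following hold.}
\begin{enumerate}
\item[(1)] $\re\Psi(z)>1-\eta$ if $z$ has at most one nonzero coordinate.
\item[(2)] There is $D\subset C_p^N$ with $|D|>p^N/3$ such that $D\cap(D+\alpha^0+z)=\emptyset$ for all $z\in C_p^N$ with $\re\Psi(z)\ge1/2$.
\end{enumerate}
For (1), we have $\re\Psi(z)\ge(1-2/N)^{2M+1}\ge1-\eta/2-2/N$.

For (2), let $z\in C_p^N$ satisfy $\re\Psi(z)\ge1/2$. Let $g$ be a most frequent value among its coordinates, and let $r$ be the number of coordinates different from $g$. Each coordinate differs from at least $r$ others. With $c=|e(1/p)-1|^2/2$, this gives
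\[
1-\Bigl|\frac1N\sum_ie(z_i)\Bigr|^2=\frac1{2N^2}\sum_{i,j}|e(z_i)-e(z_j)|^2\ge\frac{cr}N .
\]
Hence $1/2\le\exp(-crM/N)$. For $N\ge16/\eta$ we have $M\ge\eta N/16$, so $r\le r_0:=16/(c\eta)$, a bound independent of $N$.

We also have $\re\frac1N\sum_iP(z_i)\ge1/2$, and so $\re P(g)\ge1/2-2r_0/N$. As $C_p$ is finite, this forces $\re P(g)\ge1/2$ when $N$ is large. Consequently
\begin{equation}\label{disj}
A\cap(A+g+1/p)=\emptyset .
\end{equation}

Let $D$ be the set of $x\in C_p^N$ in which the number of occurrences of some $a\in A$ exceeds that of every other value by more than $2r_0$. For uniformly random $x$, the central limit theorem shows that the counts of two given values differ by at most $2r_0$ with probability tending to $0$. By symmetry, $|D|/p^N\to|A|/p>1/3$.

Suppose that $x\in D$ has most frequent value $a$. The vector $x+\alpha^0+z$ is obtained by adding $g+1/p$ to all coordinates of $x$ and then changing at most $r_0$ of them. So its unique most frequent value is $a+g+1/p$, which is not in $A$ by \eqref{disj}. Thus $x+\alpha^0+z\notin D$. This proves (2), and we now fix $N$.

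\smallskip\noindent\emph{Step 2. For large $L$, the measure $\sigma_\alpha$ is good for all rational $\alpha$ near $\alpha^0$.}

Choose $b<1/(2p)$ so that $D'=D+[-b,b]^N$ has Haar measure greater than $1/3$, and put $\kappa=1/(2p)-b$. Distinct points of $C_p^N$ are at distance at least $1/p=2b+2\kappa$. So (2) gives $D'\cap(D'+\alpha^0+z+w)=\emptyset$ for $z$ as in (2) and $\|w\|<2\kappa$.

As $L\to\infty$, the compact sets $\{\re\Phi\ge1/2\}$ decrease to $\{z\in C_p^N:\re\Psi(z)\ge1/2\}$. Fix $L$ so large that the former set lies in the open $\kappa$-neighbourhood of the latter. For $\|\alpha-\alpha^0\|<\kappa$ we obtain
\begin{equation}\label{tower}
D'\cap\bigl(D'+(n+1)\alpha\bigr)=\emptyset\qquad\text{whenever }\re\hat\sigma_\alpha(n)\ge1/2 .
\end{equation}
If also $\alpha\in C_{p'}^N$, then $\sigma_\alpha$ is carried by $C_{p'}$. Averaging over $x\in\T^N$, we find $x$ for which $A'=\{m/p'\in C_{p'}:x+m\alpha\in D'\}$ has more than $p'/3$ elements. By \eqref{tower}, this set shows that $\sigma_\alpha$ is good.

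\smallskip\noindent\emph{Step 3. If $\alpha$ is near $\alpha^0$ and $1,\alpha_1,\dots,\alpha_N$ are rationally independent, then $\sigma_\alpha\in\cW_\eta$.}

The open set $W=\{\re\Phi>1-\eta\}$ does not depend on $\alpha$. It contains a cube $[-s,s]^N$ with $s>0$. By (1), it also contains the copy of $C_p$ on each coordinate axis. Suppose that $\|n\theta\|\le1/4$ whenever $n\alpha\in W$. We have to show that $\|\theta\|<\eta$.

Let $\Lambda$ be the closure of $\{(n\alpha,n\theta):n\in\Z\}$ in $\T^N\times\T$. This group projects onto $\T^N$, and $\|t\|\le1/4$ for all $(z,t)\in\Lambda$ with $z\in W$. The only subgroup of $\T$ contained in $[-1/4,1/4]$ is $\{0\}$, so $\{t:(0,t)\in\Lambda\}$ is trivial. Hence $\Lambda$ is the graph of a character $z\mapsto h\cdot z$ with $h\in\Z^N$. Thus $\theta=h\cdot\alpha$, and $\|h\cdot z\|\le1/4$ on $W$.

This character must vanish on the copies of $C_p$, so $h\cdot\alpha^0=0$. Its bound on the cube gives $|h_i|\le1/(4s)$. Therefore
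\[
\|\theta\|=\|h\cdot(\alpha-\alpha^0)\|\le\frac N{4s}\|\alpha-\alpha^0\|,
\]
which is less than $\eta$ when $\alpha$ is close enough to $\alpha^0$.

\smallskip
Since $\cW_\eta$ is open, Step 3 gives rational points $\alpha$ arbitrarily close to $\alpha^0$ with $\sigma_\alpha\in\cW_\eta$. These measures are good by Step 2, and they tend to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $\mathcal K$ be the weak closure of the set of good measures. By Lemma \ref{step} and Baire's theorem, some $\sigma\in\mathcal K$ belongs to $\cW_{1/j}$ for all $j\ge2$.

Let $\sigma_i\to\sigma$ be good measures, with data $p_i$ and $A_i$. Coding the rotation by $1/p_i$ on $C_{p_i}$ with the set $A_i$ gives a measure $\nu_i$ on $\{0,1\}^\Z$ invariant under the shift $\tau$. Let $\nu$ be a weak limit point of $(\nu_i)$, and let $C=\{\omega:\omega_0=1\}$. If $\re\hat\sigma(n)>1/2$, then $\re\hat\sigma_i(n)>1/2$ for large $i$. Hence
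\begin{equation}\label{nonrec}
\nu(C)\ge\frac13,\qquad\nu\bigl(C\cap\tau^{-(n+1)}C\bigr)=0\quad\text{whenever }\re\hat\sigma(n)>\frac12 .
\end{equation}
Taking $n=-1$ shows that $\sigma\ne\delta_0$.

For each $\theta\ne0$ there are integers $n_j$ with $\re\hat\sigma(n_j)\to1$ and $\|n_j\theta\|>1/4$. In particular $\sigma(\{\theta\})=0$. So the normalized restriction $\sigma'$ of $\sigma$ to $\T\setminus\{0\}$ is continuous. Let $T$ be its Gaussian system. It is weakly mixing, and its rigidity sequences are those with $\re\hat\sigma(m_n)\to1$.

The $n_j$ are nonzero, and $\re\hat\sigma(n)<1$ for $n\ne0$, so $|n_j|\to\infty$. An increasing subsequence of $(|n_j|)$ is therefore a rigidity sequence for $T$ along which the multiples of $\theta$ stay away from $0$. Thus $T$ satisfies (a), and hence (b) and (c).

Finally, let $(m_n)$ be any rigidity sequence for $T$. By \eqref{nonrec}, only finitely many of the numbers $m_n+1$ satisfy $\nu(C\cap\tau^{-(m_n+1)}C)>0$. Take $Q$ larger than their absolute values. In the product of the shift with the rotation by $1$ on $\Z/Q\Z$, the set $C\times\{0\}$ has no nonzero return time in $\{m_n+1:n\in\N\}$. So this is not a set of recurrence.
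\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} E.~M.~Ackelsberg, \emph{Rigidity, weak mixing, and recurrence in abelian groups}, Discrete Contin. Dyn. Syst. 42 (2022), 1669--1705.

\bibitem{BGM} C.~Badea, S.~Grivaux, \'E.~Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, J. Anal. Math. 143 (2021), 313--347.

\bibitem{BJLR} V.~Bergelson, A.~del Junco, M.~Lema\'nczyk, J.~Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems 34 (2014), 1464--1502.

\bibitem{BM} V.~Bergelson, R.~McCutcheon, \emph{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. 146 (2000), no.~695.

\bibitem{CFS} I.~P.~Cornfeld, S.~V.~Fomin, Ya.~G.~Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{FK} B.~Fayad, A.~Kanigowski, \emph{Rigidity times for a weakly mixing dynamical system which are not rigidity times for any irrational rotation}, Ergodic Theory Dynam. Systems 35 (2015), 2529--2534.

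\bibitem{FLW} N.~Frantzikinakis, E.~Lesigne, M.~Wierdl, \emph{Sets of $k$-recurrence but not $(k+1)$-recurrence}, Ann. Inst. Fourier 56 (2006), 839--849.

\bibitem{Gl1} E.~Glasner, \emph{On minimal actions of Polish groups}, Topology Appl. 85 (1998), 119--125.

\bibitem{Gl2} E.~Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.

\bibitem{Gr1} J.~T.~Griesmer, \emph{Recurrence, rigidity, and popular differences}, Ergodic Theory Dynam. Systems 39 (2019), 1299--1316.

\bibitem{Gr2} J.~T.~Griesmer, \emph{Separating measurable recurrence from strong recurrence via rigidity sequences}, arXiv:1808.05609.

\bibitem{Gr3} J.~T.~Griesmer, \emph{Separating Bohr denseness from measurable recurrence}, Discrete Anal. 2021, Paper No.~9.

\bibitem{Ha} P.~R.~Halmos, \emph{Lectures on Ergodic Theory}, Math. Soc. Japan, 1956.

\bibitem{KLR} A.~Kanigowski, M.~Lema\'nczyk, M.~Radziwi{\l}{\l}, \emph{Prime number theorem for analytic skew products}, arXiv:2004.01125.

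\bibitem{Ka} Y.~Katznelson, \emph{Sequences of integers dense in the Bohr group}, Proc. Roy. Inst. Tech. (Stockholm) (1973), 79--86.

\bibitem{KSZ} I.~Kousek, V.~Saavedra-Araya, R.~Zelada, \emph{Rigidity sequences with dense orbits}, arXiv:2612.15459.

\bibitem{KLMPR} A.~Koutsogiannis, A.~N.~Le, J.~Moreira, R.~Pavlov, F.~K.~Richter, \emph{Interpolation sets for dynamical systems}, arXiv:2401.15339.

\bibitem{Kr} I.~K\v r\'\i\v z, \emph{Large independent sets in shift-invariant graphs}, Graphs Combin. 3 (1987), 145--158.

\bibitem{Le} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005), 201--213.

\bibitem{Ma} A.~I.~Mal'cev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949), 9--32.

\bibitem{Pa} W.~Parry, \emph{Zero entropy of distal and related transformations}, in: Topological Dynamics, Benjamin, 1968, 383--389.

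\bibitem{Zi} R.~J.~Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. 20 (1976), 555--588.

\end{thebibliography}
\end{document}
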